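\documentclass[10pt]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theo]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Xb}{\overline X}
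\newcommand{\alg}{\mathrm{alg}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Lh}{\Lambda_{\mathrm{hom}}}
\newcommand{\Ln}{\Lambda_{\mathrm{num}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Regular homomorphisms on cycles with modulus in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth complex projective variety of dimension $d$ and let $T\subset Y$ be any closed subscheme of dimension less than $r$. We study regular homomorphisms from algebraically trivial cycles of codimension $r$ missing $T$ to commutative algebraic groups. Each of them has a modulus, and is computed on rationally trivial cycles by residues of one closed class in local cohomology.

We deduce that an Abel--Jacobi map with modulus $T$ is the universal regular homomorphism for $r=1,2,d$. For every $r$ it is universal relative to the case without modulus, up to a diagonalizable group; in particular its unipotent part is always universal. For projective varieties, the case $r=d$ contains the universality theorem of Binda and Saito. Three examples show that the bound on $\dim T$, our choice of Jacobian and the diagonalizable group cannot be dispensed with.
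\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
A rational map from a smooth projective curve to a commutative algebraic group has a modulus, and the maps with a given modulus factor through a generalized Jacobian. These are the two theorems of Rosenlicht on which \cite{Se} is built.

Let $\Xb$ be a smooth proper complex variety and $D$ an effective divisor with simple normal crossing support. F.~Binda and S.~Saito \cite{BS} defined Chow groups $\CH^r(\Xb|D)$, intermediate Jacobians $J^r_{\Xb|D}$ with a unipotent part, and Abel--Jacobi maps $\rho_{\Xb|D}$ for all $r$. For zero-cycles they proved that $\rho_{\Xb|D}$ is the universal regular homomorphism \cite[Theorem 10.5]{BS}. F.~Binda and A.~Krishna \cite{BK} then constructed the universal regular quotient for zero-cycles with an arbitrary effective divisor as modulus, on a smooth projective variety over any algebraically closed field. See \cite{Ru,KR} for another approach and \cite{ESV} for singular varieties.

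Less is known for cycles of positive dimension. Without modulus, J.~Murre proved that the Abel--Jacobi map is universal in codimension two (\cite[Theorem C]{Mu}, completed in \cite{Ka}). This fails in codimension three, by an example of J.~C.~Ottem and F.~Suzuki \cite{OS}. T.~Kohrita \cite{Ko} showed that motivic cohomology with compact support has a universal semi-abelian quotient in a range that includes codimension two. That theory is homotopy invariant and does not see unipotent groups.

\subsection{}
In this paper we extend the universality theorem to all codimensions. The setting is that of a problem of S.~Bloch recorded in \cite[Remark 3.4]{BS}. Let $Y$ be a smooth connected complex projective variety of dimension $d$, let $1\le r\le d$, and let $T\subset Y$ be a closed subscheme with
\begin{equation}\label{eq.dim}
\dim T<r.
\end{equation}
For zero-cycles this only says $T\neq Y$. No condition is imposed on the singularities or the scheme structure of $T$.

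Let $Z^r_\alg(Y)_T$ be the group of codimension $r$ cycles that are algebraically trivial through cycles missing $T$. Let $A^r(Y,T)$ be its quotient by the divisors of functions congruent to $1$ modulo $T$ on subvarieties meeting $T$ in a finite set. Precise definitions are in Section \ref{sec.symbols}. Write $J^r_a(Y)$ for the image of the usual group $A^r(Y)$ in the intermediate Jacobian $J^r(Y)$. In Section \ref{sec.AJ} we define an extension $J^r_a(Y,T)$ of $J^r_a(Y)$ by a linear algebraic group and, by integration, an Abel--Jacobi map
\[
\rho_{Y,T}\colon A^r(Y,T)\to J^r_a(Y,T).
\]
Finally, let $\Lambda$ be the group of $(r-1)$-dimensional cycles supported on $T$. Let $\Lh\subset\Ln\subset\Lambda$ consist of those which are trivial on $Y$ in integral homology, respectively numerically.

\begin{theo}\label{thm.main}
Assume \eqref{eq.dim}.
\begin{enumerate}
\item The map $\rho_{Y,T}$ is surjective and regular.
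\item If $r\in\{1,2,d\}$, it is universal: every regular homomorphism $\rho\colon A^r(Y,T)\to G$ to a commutative algebraic group is $h\circ\rho_{Y,T}$ for a unique morphism of algebraic groups $h$.
\item Let $r$ be arbitrary and $\rho$ regular. Let $G_\rho$ be the image of $(\rho,\rho_{Y,T})$ and $B_\rho$ its largest quotient which is an abelian variety. Then $B_\rho$ is a regular quotient of $A^r(Y)$, and there is an exact sequence
\[
0\to\Hom(\Lambda_\rho/\Lh,\C^\times)\to G_\rho\to B_\rho\times_{J^r_a(Y)}J^r_a(Y,T)\to0
\]
with $\Lh\subset\Lambda_\rho\subset\Ln$. In particular, $G_\rho\to J^r_a(Y,T)$ is an isomorphism on unipotent radicals.
\item For every $r$, the group $A^r(Y,T)$ has a universal regular quotient if and only if $A^r(Y)$ has one.
\end{enumerate}
\end{theo}

The kernel in (3) vanishes if $T$ has at most one component of dimension $r-1$, since then $\Ln=0$. It is finite if homological and numerical equivalence agree on $\Lambda\otimes\mathbb Q$. We do not prove its finiteness in general.

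Rosenlicht's first theorem also holds in every codimension.

\begin{theo}\label{thm.modulus}
Assume \eqref{eq.dim}. Every regular homomorphism on $Z^r_\alg(Y)_T$ factors through $A^r(Y,T')$ for some closed subscheme $T'$ with the same support as $T$. There is a smallest such $T'$.
\end{theo}

\subsection{}\label{intro.BS}
Let $\pi\colon\Xb\to Y$ be a projective log resolution of the ideal of $T$ which is an isomorphism outside $T$, and let $D$ be the divisor $\pi^{-1}(T)$. The algebraically trivial part $A^r(\Xb|D)$ of the group of Binda and Saito is a quotient of $A^r(Y,T)$. Write $J^r_a(\Xb|D)$ for its image in $J^r_{\Xb|D}$.

\begin{theo}\label{thm.BS}
Assume \eqref{eq.dim}. There are surjections of algebraic groups
\[
J^r_a(Y,T)\to\widetilde J^r(\Xb|D)\to J^r_a(\Xb|D),
\]
with vector groups as kernels and compatible with the Abel--Jacobi maps, such that:
\begin{enumerate}
\item Theorem \ref{thm.main} holds for $A^r(\Xb|D)\to\widetilde J^r(\Xb|D)$.
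\item For $n\gg0$, the map $A^r(\Xb|nD)\to\widetilde J^r(\Xb|D)$ factors through $J^r_a(\Xb|nD)$.
\item If $T$ is a disjoint union of infinitesimal neighborhoods of smooth subvarieties and $\pi$ is their blow-up, then $\widetilde J^r(\Xb|D)=J^r_a(\Xb|D)$.
\end{enumerate}
\end{theo}

In the situation of (3), the map $\rho_{\Xb|D}$ itself is therefore universal in codimension two, for all multiplicities.

\subsection{}
One might hope that $\rho_{\Xb|D}$ is universal in codimension two for every pair, and that the kernel in Theorem \ref{thm.main}(3) always vanishes. Both statements are false.

\begin{theo}\label{thm.examples}
\begin{enumerate}
\item For all $2\le r\le d-1$ there is a smooth projective $\Xb$ of dimension $d$ with a simple normal crossing divisor $D$ such that $A^r(\Xb|D)$ has regular quotients of arbitrarily large dimension. Taking $r=d-1$, we see that \eqref{eq.dim} cannot be weakened to $\dim T\le r$.
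\item There is a one-dimensional subscheme $T$ of a threefold for which $\widetilde J^2(\Xb|D)\to J^2_a(\Xb|D)$ is not injective.
\item There are $Y,T,r$ satisfying \eqref{eq.dim} and a regular $\rho$ with $\Lambda_\rho\ne\Lh$.
\end{enumerate}
\end{theo}

\subsection{}
For zero-cycles a regular homomorphism is a morphism $Y\setminus T\to G$, and the proof in \cite{BS} pulls back the invariant forms of $G$. For $r<d$ there is no such morphism. Its substitute is a class in the local cohomology along $T$, constructed in Section \ref{sec.residual}. We differentiate $\rho$ on the family of all complete intersections of given degrees. By duality and Hartogs extension the derivative is a polynomial in the equations, and homogeneity forces it to be multilinear. Additivity of $\rho$ then makes it a derivation in each equation.

Section \ref{sec.symbols} introduces a higher dimensional form of the local symbols of \cite[Ch.~III]{Se}. Its multiplicative component is the one that occurs in Bloch's biextension \cite{Bl,Go}. The description of a local cohomology class by its residues on all slices goes back to B.~Ang\'eniol \cite{An}, and an analogous characterization of additive functions on formal loop spaces is due to M.~Kapranov and E.~Vasserot \cite{KV}. Section \ref{sec.AJ} constructs $\rho_{Y,T}$ and proves Theorem \ref{thm.main}. Theorems \ref{thm.BS} and \ref{thm.examples} are proved in Sections \ref{sec.BS} and \ref{sec.examples}.

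\section{Cycles with modulus and their symbols}\label{sec.symbols}

We keep $Y,T,d,r$ as above, write $I_T$ for the ideal of $T$, and put
\[
X=Y\setminus T,\qquad q=r-1,\qquad c=d-q.
\]
Cycles of codimension $r$ have dimension $c-1$. Algebraic groups are commutative and are identified with their complex points.

\subsection{Regular homomorphisms}

\begin{defi}\label{def.regular}
A \emph{family} over a smooth connected variety $S$ is a cycle $\Gamma$ of codimension $r$ on $S\times Y$ that misses $S\times T$ and meets every fiber properly. Let $Z^r_\alg(Y)_T$ be the group generated by the differences $\Gamma_s-\Gamma_{s'}$. A homomorphism $\rho$ from this group, or from a quotient of it, to an algebraic group $G$ is \emph{regular} if $s\mapsto\rho(\Gamma_s-\Gamma_{s'})$ is a morphism for every family.
\end{defi}

This definition does not require \eqref{eq.dim}. For $r=d$ an effective family is a morphism to a symmetric power of $X$, so we recover \cite[Definition 10.4]{BS}. The image of a regular homomorphism is generated by irreducible constructible sets containing $0$. It is therefore a connected algebraic subgroup.

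\begin{defi}
Let $W\subset Y$ be integral of dimension $c$ and $f\in\C(W)^\times$. The pair $(W,f)$ is \emph{admissible} if $f$ is a unit near the preimage of $T$ in the normalization of $W$. It is a \emph{relation modulo $T$} if $W\cap T$ is finite and $f\in1+I_T\cO_{W,x}$ for all $x\in W\cap T$. We let $A^r(Y,T)$ be the quotient of $Z^r_\alg(Y)_T$ by the divisors of relations modulo $T$.
\end{defi}

The closure in $Y\times\bP^1$ of the graph of an admissible pair misses $T\times\{0,\infty\}$. Hence $\dv f\in Z^r_\alg(Y)_T$. Conversely, let $\Gamma\subset Y\times\bP^1$ be integral of dimension $c$, missing $T\times\{0,\infty\}$ and not contained in $Y\times\{0,\infty\}$. If $\Gamma$ is generically finite over its image $W\subset Y$, the norm $f$ of the coordinate gives an admissible pair with $\dv f=\Gamma_0-\Gamma_\infty$. Otherwise $\Gamma_0=\Gamma_\infty$.

\subsubsection{}\label{moving}
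We use the moving lemma for higher Chow groups of a smooth projective variety \cite[Theorem 1.10]{KL}. It says that Bloch's cubical complex of $Y$ is quasi-isomorphic to the subcomplex of cycles meeting properly the products of the components of $T$ with all faces. By \eqref{eq.dim}, the degree zero term of this subcomplex consists of the cycles missing $T$.

Let $K$ be the group of cycles of codimension $r$ that miss $T$ and are rationally trivial on $Y$.

\begin{lem}\label{lem.K}
The group $K$ is generated by the divisors of admissible pairs, and $Z^r_\alg(Y)_T/K=A^r(Y)$. A regular homomorphism vanishing on $K$ has an abelian variety as image and is regular on $A^r(Y)$ in the usual sense.
\end{lem}

\begin{proof}
The first assertion follows from \ref{moving} by taking norms. Let $S$ be smooth projective and connected and let $s,s'\in S$. By Chow's moving lemma, a class in $\CH^r(S\times Y)$ has a representative meeting $\{s,s'\}\times Y$ and $\{s,s'\}\times T$ properly. This representative is a family over a neighborhood of $\{s,s'\}$, which gives the surjectivity onto $A^r(Y)$ and the regularity. The image is generated by complete curves, so it is an abelian variety.
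\end{proof}

\subsection{Residual classes}

\subsubsection{}
The algebraic local cohomology sheaves $\cH^i_T(\Omega^j_Y)$ vanish for $i<c$, and $\cH^c_T(\Omega^j_Y)$ has no nonzero section supported in dimension less than $q$. Put
\[
\cR=\{\omega\in H^c_T(Y,\Omega^c_Y)\mid d\omega=0\}=\bH^{2c}_T(Y,\Omega_Y^{\ge c}),
\qquad \cR(T)=\{\omega\in\cR\mid I_T\,\omega=0\}.
\]
The space $\cR(T)$ is finite dimensional, as it consists of sections of $\mathcal Ext^c(\cO_T,\Omega^c_Y)$. Let $T_i$ be the reduced components of $T$ of dimension $q$. Their fundamental classes $cl(T_i)$ lie in $\cR(T)$ and split the map $\cR(T)\to H^{2c}_T(Y,\C)$. Let $\cR^0(T)$ be the kernel of this map, so that $\cR(T)=\Lambda_\C\oplus\cR^0(T)$. We define a linear algebraic group
\[
L_T=\cR(T)^\vee/\Hom(\Lambda,2\pi i\Z)=\Hom(\Lambda,\C^\times)\times\cR^0(T)^\vee .
\]
For a subgroup $\Lambda'\subset\Lambda$ we write $\Lambda'^\perp=\Hom(\Lambda/\Lambda',\C^\times)\subset L_T$.

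\subsubsection{}\label{def.res}
Let $\nu\colon V\to Y$ be a morphism from a smooth projective variety of dimension $c$, let $h$ be holomorphic near $\nu^{-1}(T)$, and let $\omega\in H^c_T(Y,\Omega^c_Y)$. We denote by $\Res_V(h\omega)$ the trace of $h\,\nu^*\omega\in H^c_{\nu^{-1}(T)}(V,\Omega^c_V)$, normalized so that the class of a point has trace $1$. If $\nu^{-1}(T)$ is finite, this is a sum of Grothendieck residues. In general
\begin{equation}\label{eq.integral}
\Res_V(h\omega)=\pm(2\pi i)^{-c}\int_V h\,\nu^*\phi ,
\end{equation}
where $\phi$ is a $\bar\partial$-closed $(c,c)$-form representing $\omega$ with compact support in a small neighborhood of $T$. In particular the residue is a birational invariant of $V$. For a subvariety $W\subset Y$ we define $\Res_W$ by means of a resolution.

Suppose that $f\in\C(V)^\times$ is a unit near $\nu^{-1}(T)$. It is constant on each connected component of this compact set, so it has a logarithm nearby. The \emph{symbol} $\sigma(V,f)\in L_T$ is the class of the functional
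\[
\omega\mapsto\Res_V(\log f\cdot\omega).
\]
We write $\sigma(W,f)$ for an admissible pair, and extend $\sigma$ and $\dv$ additively to sums of such pairs.

\begin{lem}\label{lem.symbol}
\begin{enumerate}
\item The symbol does not depend on the logarithm. Its component in $\Hom(\Lambda,\C^\times)$ sends $T_i$ to the value of $f$ on the refined pullback $\nu^![T_i]\in\CH_0(\nu^{-1}(T))$.
\item The symbol of a relation modulo $T$ is zero.
\item For $\zeta\in\CH^r(Y,1)$ there is a sum of admissible pairs with zero divisor whose symbol has multiplicative component $\tau\mapsto\langle\zeta,\tau\rangle\in\CH^1(\C,1)=\C^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Cycle classes in Hodge cohomology with supports commute with pullback \cite[\S3.1]{CR}. So $\Res_V(h\cdot cl(T_i))=\sum n_xh(x)$ if $\nu^![T_i]=\sum n_x[x]$. For locally constant $h$, the number $\Res_V(h\omega)$ depends only on the class of $\omega\in\cR$ in $H^{2c}_T(Y,\C)$. These two facts give (1). In (2), $\log f$ is a combination of pullbacks of local sections of $I_T$, and these kill $\omega$.

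For (3), represent $\zeta$ as in \ref{moving}. By (1), the components of this representative, with the coordinate of $\bP^1$ as function, have the required total symbol. By \eqref{eq.integral} the symbol is unchanged on passing to norms, and vanishes for components that are not generically finite over their image in $Y$.
\end{proof}

\section{The residual class of a regular homomorphism}\label{sec.residual}

The following theorem contains Theorem \ref{thm.modulus}: the smallest modulus is defined by the intersection of $I_{T_\red}$ with the annihilator of $\omega_\rho$.

\begin{theo}\label{thm.residual}
Let $\rho\colon Z^r_\alg(Y)_T\to G$ be regular and put $\fg=\operatorname{Lie}G$.
\begin{enumerate}
\item There is a unique $\omega_\rho\in\cR\otimes\fg$ such that, for every admissible pair,
\begin{equation}\label{eq.formula}
\rho(\dv f)=\exp_G\Res_W(\log f\cdot\omega_\rho).
\end{equation}
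\item The map $\rho$ factors through $A^r(Y,T)$ if and only if $I_T\,\omega_\rho=0$. In that case there is a morphism of algebraic groups $\ell_\rho\colon L_T\to G$ with $\rho(\dv f)=\ell_\rho(\sigma(W,f))$ for every admissible pair, and $\rho(K)=\ell_\rho(L_T)$.
\end{enumerate}
\end{theo}

We first construct $\omega_\rho$ from complete intersections, and pass to arbitrary $W$ at the end.

\subsection{Residues on complete intersections}

\subsubsection{}
Choose a very ample line bundle $\cO(1)$ with sections $z_1,\dots,z_c$ whose common zero set $\Sigma$ contains $T_\red$ and has pure dimension $q$. Put $R_n=H^0(Y,\cO(n))$. Let $\Sigma_N$ be the scheme defined by $z_1^N,\dots,z_c^N$, and let $\cD_N=\Omega^d_Y(cN)|_{\Sigma_N}$ be its dualizing sheaf. Then
\[
\cD:=\cH^c_\Sigma(\Omega_Y^d)=\bigcup_N\cD_N,\qquad
\cH^c_\Sigma(\Omega_Y^{d-k})=\mathcal Hom(\Omega^k_Y,\cD).
\]
A section of the last sheaf has \emph{level} $N$ if it takes values in $\cD_N$.

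For $m=(m_1,\dots,m_q)$ with all $m_i\ge2$, put $\bV_m=\prod R_{m_i}$. For $g\in\bV_m$ let $W_g\subset Y$ be its zero scheme, and let $P_g=W_g\cap\Sigma_N$. Let $\bV_m^\circ$ be the open set where $P_g$ is finite. For $g\in\bV_m^\circ$, the scheme $W_g$ has pure dimension $c$ and each of its components meets $\Sigma$, because $\cO(1)$ is ample. If $q=0$, then $\bV_m$ is a point and $W_g=Y$.

Let $M_n$ be the kernel of the evaluation map $R_n\otimes\cO_Y\to\cO(n)$. Differentiation is an $\cO_Y$-linear surjection $M_n\to\Omega^1_Y(n)$. The scheme $\cP\subset\bV_m\times\Sigma_N$ with fibers $P_g$ is the total space of the vector bundle $\bigoplus M_{m_i}$ over $\Sigma_N$. In particular it is Cohen--Macaulay. Let $p\colon\cP^\circ\to\bV_m^\circ$ be its restriction, which is finite and flat.

\begin{lem}\label{lem.ci}
\begin{enumerate}
\item The complement of $\cP^\circ$ in $\cP$ has codimension at least two.
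\item The Grothendieck residue for $(g_1,\dots,g_q,z_1^N,\dots,z_c^N)$ identifies the linear forms $p_*\cO_{\cP^\circ}\to\cO_{\bV_m^\circ}$ with the sections over $\cP^\circ$ of the pullback of $\cD_N(\sum m_i)$. This is compatible with restriction to fibers.
\item Let $k\le q$ and let $\xi$ be a section of $\cH^c_\Sigma(\Omega^{d-k}_Y)$ of level $N$ over an open set $U$. If $dg_1\wedge\dots\wedge dg_k\wedge\xi$ vanishes on $P_g\cap U$ for general $g$, then $\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x\in\Sigma$ and consider the $g$ vanishing at $x$. If $g\notin\bV_m^\circ$, there is a first $i$ such that $g_i$ vanishes on a component of $\Sigma\cap\{g_1=\dots=g_{i-1}=0\}$, and this component has positive dimension. Since $R_{m_i}$ separates any three points, this imposes at least two further conditions on $g_i$. This proves (1). Assertion (2) is duality for a finite flat complete intersection \cite[III.9]{Ha}.

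In (3), the given expression is a section of a line bundle on the part of $\cP$ over $U$. It vanishes on the general fibers of $p$. It therefore vanishes identically, because $\cP$ has no embedded components and all its components dominate $\bV_m$. Now use the surjectivity of $M_{m_i}\to\Omega^1_Y(m_i)$.
\end{proof}

Let $\omega\in H^c_\Sigma(Y,\Omega^c_Y)$ have level $N$. Under (2), the section $dg_1\wedge\dots\wedge dg_q\wedge\omega$ corresponds to a functional on $\cO(P_g)$, which we write $h\mapsto\Res_g(h\omega)$. At a smooth point of $W_g$ its local term is the residue of $h\omega|_{W_g}$, by the restriction formula for residues.

\begin{lem}\label{lem.generate}
For any $m$ and for $N\gg0$, the images of finitely many of the maps $\sigma(W_g,-)\colon\cO(P_g)^\times\to L_T$, with $g$ general, generate $L_T$.
\end{lem}

\begin{proof}
For general $g$ the variety $W_g$ is smooth and transversal to $\Sigma$. The maps are morphisms of connected algebraic groups, so finitely many of their images generate the same subgroup as all of them. An element of $\cR(T)$ annihilating its Lie algebra is zero by Lemma \ref{lem.ci}(2) and (3).
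\end{proof}

\subsection{The derivative of a regular homomorphism}

Consider the pairs $(g,b)\in\bV_m\times R_n$ whose common zero scheme has codimension $r$ and misses $T$. These schemes form a flat family. Subtracting a fixed member and applying $\rho$, we get a morphism $F(g,b)$ with values in $G$.

For $g\in\bV_m^\circ$, let $\cO_g$ be the semi-local ring of $W_g$ at $W_g\cap\Sigma$. Its elements are fractions $a/b$ with $a,b\in R_n$ for some $n$, and $b$ nowhere zero on $W_g\cap\Sigma$. Define
\[
\theta_g\colon\cO_g^\times\to G,\quad f\mapsto\rho(\dv f),\qquad
\Phi_g\colon\cO_g\to\fg,\quad h\mapsto\frac{d}{d\epsilon}\Big|_{\epsilon=0}\theta_g(1+\epsilon h).
\]
Then $\Phi_g(a/b)$ is the derivative of $F(g,-)$ at $b$ in the direction $a$. Consequently $\Phi_g$ is linear, and $\Phi_g(a/b)$ is a regular function of $(g,a,b)$.

\begin{lem}\label{lem.level}
For each $m$ there is an $N$ such that $\Phi_g$ factors through $\cO(P_g)$ for all $g\in\bV^\circ_m$. For $f\in\cO_g^\times$ and any logarithm of $f$ in $\cO(P_g)$ we then have
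\begin{equation}\label{eq.theta}
\theta_g(f)=\exp_G\Phi_g(\log f).
\end{equation}
\end{lem}

\begin{proof}
Take a general $e\in R_1$ and a dense affine open $S\subset\bV_m^\circ$ over which $e$ has no zero on $W_g\cap\Sigma$. Write $z_i$ for $z_i/e$. The map $(e:z)$ from the universal $W_g$ to $S\times\bP^c$ is finite. So there are finitely many functions $b_j$, regular in $g\in S$, that generate every $\cO_g$ as a module over $\C[z]_{(z)}$.

The function $\Phi_g\big(b_j/(1-\sum t_iz_i)\big)$ is regular on $S\times\bA^c$. Thus it is a polynomial in $t$, of degree less than some $N$ independent of $g$ and $j$.

Let $u\in\C[z]_{(z)}$ have homogeneous Taylor components $u_k$. For the same reason, $s\mapsto\Phi_g(b_ju(sz))$ is a polynomial. Its coefficient of $s^k$ is $\Phi_g(b_ju_k)$. Indeed, $u(sz)=\sum_{k<n}s^ku_k+s^nv(s,z)$, where $v(s,-)$ is again an algebraic family of elements of $\C[z]_{(z)}$ over $\bA^1$.

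Taking $u=1/(1-\sum t_iz_i)$, we find that $\Phi_g(b_j(\sum t_iz_i)^k)=0$ for $k\ge N$. Powers of linear forms span the homogeneous polynomials. Setting $s=1$, we conclude that $\Phi_g(b_ju)=0$ for all $u\in(z)^N$. Hence $\Phi_g(a/b)=0$ whenever $a\in(z)^N$ and $g\in S$. By density this holds for all $g\in\bV_m^\circ$.

For \eqref{eq.theta}, lift the path $\exp(s\log f)$, $0\le s\le1$, to a smooth path $f_s$ from $1$ to $f$ in a finite dimensional subspace of $\cO_g$. The derivative of $\theta_g(f_s)$ is the constant $\Phi_g(\log f)$.
\end{proof}

\subsection{The construction of the class}

\begin{prop}\label{prop.omega}
There is a unique $\omega\in H^c_\Sigma(Y,\Omega^c_Y)\otimes\fg$ such that
\[
\Phi_g(h)=\Res_g(h\omega)
\]
for all $g\in\bV_m^\circ$ and $h\in\cO_g$, provided all $m_i$ are large.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem.ci}. For existence we may compose with a linear form on $\fg$ and treat $\Phi_g$ as scalar. Locally on $\bV^\circ_m$, the sheaf $p_*\cO_{\cP^\circ}$ is generated by fractions $a/b$. So the $\Phi_g$ define a linear form on it. By Lemma \ref{lem.ci}(2) this is a section $\lambda_m$ of $\cD_N(\sum m_i)$ on $\cP^\circ$. By Lemma \ref{lem.ci}(1) and the Cohen--Macaulay property it extends to $\cP$. Thus $\lambda_m$ is a polynomial on the fibers of the vector bundle $\bigoplus M_{m_i}$.

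Multiplying $g_i$ by a nonzero scalar does not change $\Phi_g$, and divides the residue symbol by that scalar. Hence $\lambda_m$ is homogeneous of degree one in each $g_i$. In other words it is an $\cO_Y$-linear map
\[
\lambda_m\colon M_{m_1}\otimes\dots\otimes M_{m_q}\to\cD\big(\textstyle\sum m_i\big),
\]
and this map does not depend on $N$.

We next show that, for $a\in R_n$ with $n\ge2$,
\begin{equation}\label{eq.mult}
\lambda_{(m_1+n,m_2,\dots,m_q)}(ag_1,g_2,\dots,g_q)=a\,\lambda_m(g_1,\dots,g_q).
\end{equation}
By linearity we may take $a$ general. As in Lemma \ref{lem.ci}(3), it suffices to check the equality on $P_g$ for general $g$. Put $g'=(a,g_2,\dots,g_q)$ and $g''=(ag_1,g_2,\dots,g_q)$. Then $[W_{g''}]=[W_g]+[W_{g'}]$, and $P_{g''}$ is the disjoint union of $P_g$ and $P_{g'}$. Since $\rho$ is additive, $\Phi_{g''}$ restricts to $\Phi_g$ on the factor $\cO(P_g)$. The transformation law for residues now gives \eqref{eq.mult}. The same holds in each variable.

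Formula \eqref{eq.mult} extends $\cO_Y$-linearly to $a\in R_n\otimes\cO_Y$, where $a$ acts on the right through evaluation. So $\lambda_m$ kills the products $M_2\cdot M_{m_i-2}$ in the $i$-th variable. For $n\gg0$ the products $M_2\cdot M_{n-2}$ generate the kernel of $M_n\to\Omega_Y^1(n)$. To see this, let $I_\Delta$ be the ideal of the diagonal in $Y\times Y$. Then $M_n=pr_{2*}I_\Delta(n,0)$, and the kernel is $pr_{2*}I_\Delta^2(n,0)$. The map
\[
pr_2^*M_2\otimes I_\Delta(n-2,0)\to I_\Delta^2(n,0)
\]
is surjective, and remains so after applying $pr_{2*}$ for $n\gg0$, by Serre vanishing.

For large $m$, therefore, $\lambda_m$ is induced by a map $(\Omega^1_Y)^{\otimes q}\to\cD$. This map is independent of $m$ by \eqref{eq.mult}. It is alternating, since a transposition of the $g_i$ preserves $\Phi_g$ and changes the sign of the residue symbol. It is the required section of $\mathcal Hom(\Omega^q_Y,\cD)$.
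\end{proof}

\begin{lem}\label{lem.closed}
The class $\omega$ is supported on $T$ and is closed. If $\rho$ factors through $A^r(Y,T)$, then $I_T\,\omega=0$.
\end{lem}

\begin{proof}
Let $g$ be general and $x\in P_g\setminus T$. Suppose that $\Phi_g$ is nonzero on the factor $\cO_{P_g,x}$. Choose $h$ with $\Phi_g(h)\neq0$ in the highest possible power of the maximal ideal of this factor, and lift it to a fraction $a/b_0$. Then
\[
\Phi_g(a/b)=\frac{b_0(x)}{b(x)}\,\Phi_g(h),
\]
which has a pole along $b(x)=0$. But $F(g,b)$ is regular at a general $b$ with $b(x)=0$, since $x\notin T$. This is a contradiction. By Lemma \ref{lem.ci}(3), $\omega$ vanishes outside $T$.

If $\rho$ kills the relations modulo $T$, then $\Phi_g(I_T\cO_g)=0$ for general $g$. The same lemma gives $I_T\,\omega=0$.

It remains to prove $d\omega=0$, and we may assume $q\ge1$. Take general $g_1,\dots,g_{q-1},e,b$ of large degrees. Let $Y'$ be the smooth variety defined by $g_1,\dots,g_{q-1}$, and let $\omega'$ be the restriction of $\omega$ to $Y'$. It is supported on the curve $Y'\cap\Sigma$. We write $\Res_e$ and $\Res_b$ for the sums of the residues at the points of this curve where $e$, respectively $b$, vanishes.

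Let $e',b'$ have the same degrees as $e,b$, and put $u=e'/e$ and $v=b'/b$. The derivative of $F(g_1,\dots,g_{q-1},e,b)$ in the direction $b'$ is $\Res_e(v\,d\log e\wedge\omega')$. Differentiating the integral that represents this residue in the direction $e'$ gives $\Res_e(v\,du\wedge\omega')$. The roles of $e$ and $b$ are symmetric, and mixed derivatives commute. Together with the residue theorem, this gives
\[
\Res_e(v\,du\wedge\omega')=\Res_b(u\,dv\wedge\omega')=-\Res_e(u\,dv\wedge\omega').
\]
So $\Res_e(d(uv)\wedge\omega')=0$. Exact forms have no residue, whence $\Res_e(uv\,d\omega')=0$.

Put $g=(g_1,\dots,g_{q-1},e)$ and let $N$ be a level of $d\omega$. We may choose $e'$ invertible on $P_g$. If $\deg b$ is large, $v$ is an arbitrary function on $P_g$. By Lemma \ref{lem.ci}(2), the section $dg_1\wedge\dots\wedge dg_{q-1}\wedge d\omega$ vanishes on $P_g$. Lemma \ref{lem.ci}(3) gives $d\omega=0$.
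\end{proof}

\subsection{Proof of Theorem \ref{thm.residual}}

\subsubsection{}
Put $\omega_\rho=\omega$. Its uniqueness follows from Proposition \ref{prop.omega}. Thickening $T$ does not change $Z^r_\alg(Y)_T$, so we may assume $I_T\,\omega=0$. Then $\omega$ is a linear map $\cR(T)^\vee\to\fg$.

Apply \eqref{eq.theta} to $f=1$, with the logarithm equal to $2\pi i$ at one point of $W_g\cap T_i$ and to $0$ at the other points. We see that $\exp_G\circ\,\omega$ descends to a holomorphic homomorphism $\ell_\rho\colon L_T\to G$. Its composite with $\sigma(W_g,-)$ is the algebraic map $\theta_g$. So $\ell_\rho$ is algebraic, by Lemma \ref{lem.generate}. Put
\[
\Theta(W,f)=\rho(\dv f)-\ell_\rho(\sigma(W,f)).
\]
In view of Lemmas \ref{lem.K}, \ref{lem.symbol}(2), \ref{lem.generate} and \ref{lem.closed}, it remains to prove that $\Theta$ vanishes on all admissible pairs.

\subsubsection{}
Call $W$ \emph{transversal} if, at each point of $W\cap\Sigma$, both $W$ and the reduced scheme $\Sigma$ are smooth and their tangent spaces are complementary. Let $W$ be transversal. General equations $g$ of $W$ of large degrees lie in $\bV^\circ_m$ and generate its ideal at the points of $W\cap\Sigma$. The semi-local ring of $W$ at these points is then a direct factor of $\cO_g$.

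If $f$ is a unit in this factor, extend it by $1$ in the other one. Formula \eqref{eq.theta} and Proposition \ref{prop.omega} give $\Theta(W,f)=0$. An arbitrary admissible $f$ is a fraction $a/b$ with $a,b$ invertible on $W\cap T$. Both terms of $\Theta$ are continuous in $(a,b)$, and general $a,b$ are invertible on $W\cap\Sigma$. So $\Theta(W,f)=0$ for transversal $W$. This settles the case $q=0$.

\subsubsection{}
Let $q\ge1$ and let $(W,f)$ be any admissible pair, with graph closure $\Gamma\subset Y\times\bP^1$. We follow the method of Chow's moving lemma. Let $\varphi\colon Y\to\bP^d$ be the finite flat morphism given by $d+1$ general elements of $R_2$. It takes $d$ conditions on $\varphi$ to identify two given points, and $2d$ conditions to identify three. Counting dimensions and using generic smoothness, we get the following properties.
\begin{enumerate}
\item[(a)] The image of $\Gamma\cap(Y\times\{0,\infty\})$ in $\bP^d$ misses $\varphi(T)$. Indeed $(c-1)+q<d$.
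\item[(b)] Fix beforehand a point of $W$ and a point on each component of $W\cap\Sigma$. At each such point $x$ the map $\varphi$ is \'etale, and $\varphi^{-1}\varphi(x)\cap W=\{x\}$. Indeed $c<d$.
\item[(c)] There are finitely many $(w,x)\in W\times\Sigma$ with $w\ne x$ and $\varphi(w)=\varphi(x)$. At each of them $W$ and $\Sigma$ are smooth, and the images of their tangent spaces are complementary. No $x$ occurs with two different $w$, because $2c+q<2d$.
\end{enumerate}

For $a\in\mathrm{GL}_{d+1}$ put $\Gamma^a=(\varphi\times1)^*(a\varphi\times1)_*\Gamma$. By (a) and (b), for $a$ in a Zariski neighborhood of $1$ this is a sum of graphs of admissible pairs. For general $a$ these pairs are transversal, by Kleiman's transversality theorem. So $\Theta(\Gamma^a)=0$ for general $a$.

Both terms of $\Theta(\Gamma^a)$ are continuous at $a=1$. For the first this is the regularity of $\rho$. For the second, let $t$ be the coordinate of $\bP^1$. Choose $\log t$ near the finitely many values of $t$ on $\Gamma^1\cap(T\times\bP^1)$, and choose the forms $\phi$ in \eqref{eq.integral} with sufficiently small support. For $a$ near $1$ the symbol is then given by the integrals of $\log t\cdot\phi$ over $\Gamma^a$. Integrals of a fixed smooth form over the fibers of a proper flat family are continuous \cite[\S3.3]{Ki}. We conclude that $\Theta(\Gamma^1)=0$.

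By (b), $\Gamma^1=\Gamma+\Gamma'$, where the support $W'\subset Y$ of $\Gamma'$ contains none of the chosen points. By (c), $W'\cap\Sigma$ lies in the union of $W\cap\Sigma$ and a finite set. If $W\cap\Sigma$ has positive dimension, then $W'\cap\Sigma$ has smaller dimension. If $W\cap\Sigma$ is finite, then $W'$ is transversal by (b) and (c). Induction on the dimension of $W\cap\Sigma$ gives $\Theta(\Gamma)=-\Theta(\Gamma')=0$. This proves Theorem \ref{thm.residual}. \qed

\section{The Abel--Jacobi map and its universality}\label{sec.AJ}

\subsection{Intermediate Jacobians with modulus}

\subsubsection{}
Put $\varOmega(X)=\bH^{2c-1}(X_{\mathrm{Zar}},\Omega_X^{\ge c})$. Localization and Hodge theory give an exact sequence
\[
0\to F^cH^{2c-1}(Y,\C)\to\varOmega(X)\xrightarrow{\ \partial\ }\cR\to H^{2c}(Y,\C).
\]
For $\varOmega(Y,T)=\partial^{-1}\cR(T)$ we obtain
\begin{equation}\label{eq.forms}
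0\to F^cH^{2c-1}(Y,\C)\to\varOmega(Y,T)\xrightarrow{\ \partial\ }(\Lh\otimes\C)\oplus\cR^0(T)\to0.
\end{equation}
An element $\alpha\in\varOmega(X)$ is represented by a closed $C^\infty$ form on $X$ of Hodge filtration $F^c$, well defined up to the differential of a form in $F^c$. It can therefore be integrated over a chain $\gamma$ in $X$ whose boundary is an algebraic cycle $Z$ of dimension $c-1$. We set
\[
J^r(Y,T)=\varOmega(Y,T)^\vee/H_{2c-1}(X,\Z),\qquad \rho_{Y,T}(Z)=\int_\gamma .
\]
Let $J^r_a(Y,T)$ be the preimage of $J^r_a(Y)$ in $J^r(Y,T)$. If $r=d$ and $T$ is a divisor, $\varOmega(Y,T)$ is the space of closed forms in $H^0(Y,\Omega^1_Y(T))$. For a normal crossing support we thus recover the Jacobian of \cite[Lemma 10.7]{BS}.

\begin{lem}\label{lem.AJ}
There is an exact sequence of complex Lie groups
\[
0\to\Lh^\perp\to L_T\xrightarrow{\ \iota\ }J^r(Y,T)\to J^r(Y)\to0,
\]
and $\rho_{Y,T}(\nu_*\dv f)=\iota(\sigma(V,f))$ for all $(V,f)$ as in \ref{def.res}.
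\end{lem}

\begin{proof}
We may assume that $f\colon V\to\bP^1$ is a morphism. Cut $\bP^1$ along a ray from $0$ to $\infty$ that avoids $f(\nu^{-1}T)$. Let $\gamma$ be the preimage of the ray, oriented so that its boundary is $\dv f$. As currents, $d[\log f]=[df/f]\pm2\pi i\,\gamma$.

Let $\chi$ be a cut-off function on $Y$, equal to $1$ near $T$ and with small support. Evaluate the last identity on $\nu^*((1-\chi)\alpha)$. The term $df/f$ contributes zero for reasons of type, and $\bar\partial\chi\wedge\alpha^{c,c-1}$ represents $\pm\partial\alpha$. By \eqref{eq.integral},
\begin{equation}\label{eq.AJres}
\int_\gamma\nu^*\alpha=\kappa\Res_V(\log f\cdot\partial\alpha),\qquad\kappa=\pm(2\pi i)^{c-1},
\end{equation}
with a sign independent of $V,f,\alpha$.

Let $\delta\colon H_{2c}(Y,X;\Z)=\Hom(\Lambda,\Z)\to H_{2c-1}(X,\Z)$ be the boundary map. Its cokernel is $H_{2c-1}(Y,\Z)$, and $\int_{\delta v}\alpha=\pm2\pi i\kappa\langle v,\partial\alpha\rangle$. Hence $\kappa\,\partial^\vee$ induces a map $\iota$ with the stated property and with cokernel $J^r(Y)$. The periods of the image of $\delta$ form a discrete subgroup of $(\Lh\otimes\C)^\vee$, and those of $H_{2c-1}(Y,\Z)$ form a lattice on which only the torsion is lost. So the periods are discrete in $\varOmega(Y,T)^\vee$.

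Suppose that $\kappa\,\partial^\vee u$ is the period of an integral cycle. This cycle is torsion on $Y$, so it lies in the image of $\delta\otimes\C$. The kernel of $\delta\otimes\C$ is the annihilator of $\Lh$. By \eqref{eq.forms}, it follows that $u=2\pi i\,v$ with $v\in\Hom(\Lambda,\C)$ and $\delta v$ integral. Thus $\Ker\iota$ is the kernel of
\[
H_{2c}(Y,X;\C^\times)\to H_{2c-1}(X,\C^\times).
\]
This is the image of $H_{2c}(Y,\C^\times)=\Hom(H^{2c}(Y,\Z),\C^\times)$ in $\Hom(\Lambda,\C^\times)$, which is $\Lh^\perp$.
\end{proof}

\subsubsection{}\label{algebraic}
Analytic and algebraic extensions of an abelian variety by a connected commutative linear group coincide \cite[10.1.3.3]{De}. So $J^r_a(Y,T)$ is an algebraic extension of $J^r_a(Y)$ by $L_T/\Lh^\perp$. We need two criteria for algebraicity.

\begin{enumerate}
\item[(a)] A holomorphic homomorphism of connected algebraic groups is algebraic if it is algebraic on the maximal connected linear subgroup. Indeed, modulo the graph of this restriction, its graph is a compact analytic subset of a quasi-projective variety, and Chow's theorem applies.
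\item[(b)] A complex valued function on a smooth variety is regular if its pullback to every smooth curve is regular. In \'etale coordinates it is holomorphic and algebraic in each variable separately. It is then holomorphic by Hartogs' theorem, and algebraic over the function field by \cite[Ch.~IX, Theorem 6]{BM}. Such a function is regular.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm.main}}

\subsubsection{}
We prove (1). By Lemmas \ref{lem.symbol}(2) and \ref{lem.AJ}, the map $\rho_{Y,T}$ factors through $A^r(Y,T)$. It is onto $J^r_a(Y,T)$ by Lemmas \ref{lem.K} and \ref{lem.generate}.

Let $\Gamma$ be an irreducible family over a smooth affine curve $C$, with smooth completion $\overline C$. Let $V$ be a resolution of its closure in $\overline C\times Y$. The set $\nu^{-1}(T)$ lies over $\overline C\setminus C$. So $\nu^*\cR(T)$ is killed by the ideal of some divisor $\fm$ with support $\overline C\setminus C$, and $f\mapsto\sigma(V,f)$ is a morphism of algebraic groups $\cO_\fm^\times\to L_T$. By Lemma \ref{lem.AJ}, $\rho_{Y,T}\circ\Gamma_*$ induces a homomorphism from the generalized Jacobian $J_\fm(\overline C)$ to $J^r_a(Y,T)$ that is algebraic on the linear part.

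Where $V\to C$ is smooth, the differential of $\int_\gamma\alpha$ is the fiber integral of $\nu^*\alpha$, which has type $(1,0)$. So the map $C\to J^r_a(Y,T)$ is holomorphic there. The sum map $C^n\to J_\fm(\overline C)$ is generically a submersion for large $n$, and hence our homomorphism is holomorphic. It is algebraic by \ref{algebraic}(a). This proves regularity over curves.

Over an arbitrary base $S$, the composite $S\to J^r_a(Y)$ is a morphism, by the regularity of the classical Abel--Jacobi map. The torsor $J^r_a(Y,T)\to J^r_a(Y)$ is Zariski locally trivial with affine fiber. So \ref{algebraic}(b) completes the proof of (1).

\subsubsection{}\label{proof3}
We prove (3). Replace $\rho$ by the surjection $(\rho,\rho_{Y,T})$ onto $G_\rho$. By Theorem \ref{thm.residual}, $\rho(K)=\ell_\rho(L_T)$ is a connected linear group. By Lemma \ref{lem.K}, $G_\rho/\rho(K)$ is an abelian variety and a regular quotient of $A^r(Y)$. It is therefore $B_\rho$.

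Since symbols generate $L_T$, the composite of $\ell_\rho$ with $G_\rho\to J^r_a(Y,T)$ is $\iota$. So $\Ker\ell_\rho$ is an algebraic subgroup of $\Lh^\perp$. It equals $\Lambda_\rho^\perp$ for a unique subgroup $\Lambda_\rho\supset\Lh$. Comparing the two extensions of $B_\rho$, by $L_T/\Lambda_\rho^\perp$ and by $L_T/\Lh^\perp$, gives the exact sequence.

A sum of admissible pairs with zero divisor has its symbol in $\Ker\ell_\rho$. Lemma \ref{lem.symbol}(3) therefore gives
\begin{equation}\label{eq.orth}
\langle\zeta,\tau\rangle=1\qquad\text{for all }\zeta\in\CH^r(Y,1),\ \tau\in\Lambda_\rho.
\end{equation}
For $\zeta=[W]\cdot t$ with $t\in\C^\times$, this reads $t^{\deg(W\cdot\tau)}=1$. Hence $\Lambda_\rho\subset\Ln$.

\subsubsection{}
We prove (2). The Beilinson--Lichtenbaum theorem \cite{Vo3} identifies the motivic complex $\Z/n(r)$ with $\tau_{\le r}R\varepsilon_*\mu_n^{\otimes r}$, where $\varepsilon$ is the map from the \'etale to the Zariski site. So the map
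\[
H^{2r-2}_\cM(Y,\Z/n(r))\to H^{2r-2}(Y,\mu_n^{\otimes r})
\]
is bijective for $r\le2$. It is also bijective for $r=d$, since $R^i\varepsilon_*=0$ for $i>d$.

Let $\tau\in\Lambda\setminus\Lh$. For some $n$ there is a class in $H^{2r-2}(Y,\mu_n^{\otimes r})$ whose value on $\tau$ is a nontrivial element of $\mu_n$. Let $\zeta\in\CH^r(Y,1)$ be the Bockstein of its motivic lift. The Bockstein commutes with multiplication by $\tau$ and with pushforward, and on a point it is the inclusion $\mu_n\subset\C^\times$. So $\langle\zeta,\tau\rangle\ne1$. By \eqref{eq.orth}, $\Lambda_\rho=\Lh$.

For $r=1,2,d$ the map $A^r(Y)\to J^r_a(Y)$ is universal, by the theory of the Picard and Albanese varieties and by Murre's theorem \cite{Mu,Ka}. Thus $B_\rho=J^r_a(Y)$. By (3), $G_\rho\to J^r_a(Y,T)$ is an isomorphism, and $G_\rho$ is the graph of the required $h$. Uniqueness follows from (1).

\subsubsection{}
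We prove (4). If $\rho\colon A^r(Y,T)\to G$ is universal, then $G/\rho(K)$ is universal for $A^r(Y)$. Conversely, let $B$ be universal for $A^r(Y)$. Among the regular $\rho$ with $B_\rho=B$, choose one for which the subgroup $\Lambda_\rho$ of the finitely generated group $\Lambda$ is maximal. For any other regular $\rho'$, the surjection $G_{(\rho,\rho')}\to G_\rho$ is an isomorphism by (3). So $G_\rho$ is universal. \qed

\section{Comparison with the relative intermediate Jacobians}\label{sec.BS}

We use the notation of \ref{intro.BS}. By \cite[Definition 3.1]{BS}, the relations defining $\CH^r(\Xb|D)$ are the divisors of those admissible pairs for which $f\equiv1$ modulo $D$ on the normalization of the strict transform of $W$. We call these pairs \emph{$D$-relations}. They include the relations modulo $T$.

\subsection{The two vector groups}

\subsubsection{}
By Serre duality, $\bH^{2r-1}(\Xb,\Omega^{<r}_{\Xb}(\log D)(-D))$ is dual to
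\[
\varOmega(\Xb|D)=\bH^{2c-1}\big(\Xb,\Omega^{\ge c}_{\Xb}(\log D)(D-D_\red)\big).
\]
With Poincar\'e duality this gives $J^r_{\Xb|D}=\varOmega(\Xb|D)^\vee/H_{2c-1}(X,\Z)$. Up to a sign, which we absorb in this identification, $\rho_{\Xb|D}$ is integration over a bounding chain. The reason is the same as in the compact case \cite[\S7]{EV}. The Deligne class of $Z$ is defined with support in the compact set $|Z|\subset X$, where it is represented by the chain $Z$ and its current of integration, which lies in $F^r$. If $Z$ bounds $\gamma$ in $X$, its class with compact support in $X$ is thus represented by the current $\gamma$ modulo $F^r$.

Let $\varOmega_D\subset\varOmega(X)$ be the image of $\varOmega(\Xb|D)$.

\begin{lem}\label{lem.poles}
If $\alpha\in\varOmega_D$ and $\beta$ is a local section of $\pi_*\Omega^q_{\Xb}(\log D)(-D)\subset\Omega^q_Y$, then $\beta\wedge\partial\alpha=0$. Moreover
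\[
F^cH^{2c-1}(X,\C)=\partial^{-1}(\Lambda_\C)\subset\varOmega_D\subset\varOmega(Y,T).
\]
\end{lem}

\begin{proof}
Over an open set $U\subset Y$, the class $\beta\wedge\alpha$ comes from $H^{c-1}(\pi^{-1}U,\Omega^d_{\Xb})=H^{c-1}(U,\Omega^d_Y)$. So its boundary vanishes. Taking $\beta\in I_T\Omega^q_Y$ gives $\varOmega_D\subset\varOmega(Y,T)$.

The same argument for $D_\red$ shows that $\partial$ maps $\varOmega(\Xb|D_\red)=F^cH^{2c-1}(X,\C)$ into $\cR(T_\red)$. We have $\cR(T_\red)=\Lambda_\C$. Indeed, take coordinates $(y,z)$ at a general point of $T_i=\{z=0\}$. A closed class killed by the $z_j$ is also killed by the $dz_j$. It is thus of the form $a(y)\,cl(T_i)$, and closedness makes $a$ constant.

Finally, $F^cH^{2c-1}(X,\C)$ injects into $\varOmega(X)$. It has the same dimension as $\partial^{-1}(\Lambda_\C)$, by \eqref{eq.forms} and the localization sequence of mixed Hodge structures.
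\end{proof}

\subsubsection{Proof of Theorem \ref{thm.BS}(1) and (2)}
By Lemma \ref{lem.poles} there is a map $J^r(Y,T)\to J^r_{\Xb|D}$ compatible with the Abel--Jacobi maps. Its kernel is the vector group
\[
\fu'_D=(\partial\varOmega_D\cap\cR^0(T))^\perp\subset\cR^0(T)^\vee.
\]
Hence $J^r_a(\Xb|D)=J^r_a(Y,T)/\fu'_D$.

The symbols of the $D$-relations lie in $\cR^0(T)^\vee$ by Lemma \ref{lem.symbol}(1). Let $\fu_D$ be their linear span. Since $\rho_{\Xb|D}$ kills the $D$-relations, $\fu_D\subset\fu_D'$. We define
\[
\widetilde J^r(\Xb|D)=J^r_a(Y,T)/\fu_D.
\]
This is a regular quotient of $A^r(\Xb|D)$. A regular $\rho$ on $A^r(Y,T)$ factors through $A^r(\Xb|D)$ exactly when $\ell_\rho(\fu_D)=0$. So the arguments from \ref{proof3} on apply with $L_T/\fu_D$ in place of $L_T$. This proves (1).

The space $\varOmega(X)$ is the union of the $\varOmega_{nD}$, and $\varOmega(Y,T)$ is finite dimensional. Thus $\varOmega(Y,T)\subset\varOmega_{nD}$ for $n\gg0$, which proves (2). \qed

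\subsection{The case of a smooth support}

We now prove Theorem \ref{thm.BS}(3). Let $\omega\in\cR^0(T)$ annihilate $\fu_D$, and write $\omega=\partial\alpha$. We must show that $\alpha\in\varOmega_D$.

The class $\omega$ vanishes near the components of dimension less than $q$. Let $T_1$ be a component of dimension $q$, with $I_T=I_{T_1}^\mu$ near $T_1$. Take local coordinates $(y,z)$ with $T_1=\{z=0\}$. A section of $\cH^c_{T_1}(\Omega^j_Y)$ is a finite sum of terms $u(y)\,dy_A\wedge dz_B/z^a$ with all $a_i\ge1$. We give such a term the \emph{weight} $|B|-|a|$, and write $\omega=\sum_w\omega_w$ accordingly.

\begin{claim}\label{claim.weight}
We have $\omega_w=0$ for $w\le-\mu$.
\end{claim}

Assume the claim, and put $E=D_\red$. The obstruction to $\alpha\in\varOmega_D$ is the image of $\omega$ in
\[
\bH^{2c}_E\big(\Xb,\Omega_{\Xb}^{\ge c}(\log E)(D-E)\big).
\]
We compute the local cohomology of each term of this complex \'etale locally on $Y$, that is, on $\bA^q\times\bA^c$. There $\Xb$ is a line bundle over $E$, and $X$ is the complement of the zero section. The direct image of $\Omega^j_X$ on $E$ is graded by weight. The direct image of $\Omega^j_{\Xb}(\log E)((\mu-1)E)$ is its part of weight $>-\mu$. So the local cohomology of the latter sheaf is the part of weight $\le-\mu$ of $R\Gamma(X,\Omega^j_X)[-1]$.

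As $\Omega^j_Y$ has no negative weights, this is the part of weight $\le-\mu$ of $H^c_{T_1}(\Omega^j_Y)$, placed in degree $c$. It follows that the obstruction can be tested locally on $T_1$, where it is $\sum_{w\le-\mu}\omega_w$. So it vanishes.

\begin{proof}[Proof of Claim \ref{claim.weight}]
Suppose that $\omega_{w_0}\neq0$ with $w_0\le-\mu$. The forms $\bigwedge_id(y_i-l_i(z))$, with $l_i$ linear, span $\Omega^q_Y$. After a translation in $y$ we can therefore find $l=(l_i)$ and a monomial $h(z)$, of degree $j$ say, such that $h\omega_{w_0}$ has nonzero residue on $\{y=l(z)\}$ at the origin $x$. Rescaling $z$ shows that
\begin{equation}\label{eq.Q}
Q(t):=\Res_{\{y=t\,l(z)\},x}(t^jh\omega)=\sum_wt^{-w}\Res_{\{y=l(z)\},x}(h\omega_w)
\end{equation}
is a polynomial of degree at least $\mu$.

Let $\cJ$ be the ideal equal to $I_{T_1}$ near $T_1$ and to $I_T$ elsewhere. Then $\cJ^\mu\subset I_T$. In large degrees choose $g\in\bV_m^\circ$ and $g_i'\in H^0(Y,\cJ(m_i))$ which agree with $y_i$ and $l_i(z)$ to high order at $x$, in a local trivialization. Choose $b\in R_n$ invertible on $W_g\cap\Sigma$. Choose $a\in H^0(Y,\cJ^j(n))$ such that $a/b$ agrees to high order with $h$ at $x$, and with $0$ at the other points of $W_g\cap T$. For small $\epsilon$ consider the equations
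\begin{equation}\label{eq.family}
g_i-tg_i'=0\quad(1\le i\le q),\qquad b+\epsilon t^ja=0.
\end{equation}
They have no solution on $\bA^1\times T$, and they define a complete intersection for small $t$. The closure of the generic fiber is thus a family $Z^\epsilon_t$ over $\bA^1$.

View $\omega$ as an additive character of $\iota(L_T)$. Since $Z^\epsilon_t-Z^0_0\in K$, we can put
\[
P_\epsilon(t)=\langle\rho_{Y,T}(Z^\epsilon_t-Z_0^0),\omega\rangle.
\]
By regularity this is a polynomial in $t$. We show that its degree is less than $\mu$.

Let $V$ be a resolution of a component of the closure of $Z^\epsilon$ in $\bP^1\times\Xb$. The preimage of $D$ lies over $t=\infty$. At each point of $T$, one of the constant terms of the equations \eqref{eq.family} is invertible. The corresponding equation makes $1/t$ integral over $\cJ\cO_V$. So $t^{-\mu}$ lies in the invertible ideal $I_T\cO_V$ near the preimage of $D$. For $k\ge\mu$ the graph of $1-t^{-k}$ therefore satisfies the modulus condition, and its divisor is a sum of divisors of $D$-relations by \cite[Theorem 3.3]{BS}. Since $\omega$ annihilates $\fu_D$,
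\[
\sum_{\zeta^k=1}P_\epsilon(\zeta)-kP_\epsilon(0)=0\qquad(k\ge\mu).
\]
For $k=\deg P_\epsilon\geq 1$ the left side is $k$ times the leading coefficient. Hence $\deg P_\epsilon<\mu$.

On the other hand, by Lemma \ref{lem.AJ}, the derivative of $P_\epsilon(t)$ at $\epsilon=0$ is $\Res_{g-tg'}(t^j(a/b)\omega)$ for small $t$. The class $\omega$ has finite level, so only finite jets of the data enter this residue, uniformly in small $t$. It therefore equals $Q(t)$. Thus $\deg Q<\mu$, which contradicts \eqref{eq.Q}.
\end{proof}

\section{Counterexamples}\label{sec.examples}

We prove the three parts of Theorem \ref{thm.examples} in turn.

\subsection{Pairs without a universal regular quotient}

Let $C$ be an elliptic curve and $S\subset\operatorname{Pic}^0(C)$ a nonempty affine open set. Let $X_0\to C\times S$ be the complement of the zero section in the Poincar\'e bundle. Put
\[
X=X_0\times\bA^{r-2}\times\bP^{d-r-1}.
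\]
Let $\Xb$ be a smooth projective compactification with simple normal crossing boundary, and let $D$ be any effective divisor with this support.

A complete connected subvariety of $X_0$ lies over one point $s\in S$ and is finite over $C$. If it is a curve, taking norms shows that the line bundle $s$ is torsion. If $s$ has order $n$, the $n$-th power map gives a smooth proper morphism from the fiber $X_{0,s}$ to $\bG_m$, with connected fibers. It follows that the complete subvarieties of $X$ of codimension $r$ are exactly the fibers of the maps
\[
X_s\to B:=\bG_m\times\bA^{r-2}\qquad(s\in S\text{ torsion}).
\]
So the cycles missing $D$ form the group $\bigoplus_sZ_0(B)$. Let $\rho_s$ be the product of the $\bG_m$-coordinates of the $s$-th component.

The image in $S$ of an irreducible family is irreducible, constructible and countable, hence a single point $s$. The family is therefore the pullback of a finite correspondence to $B$. This shows that each $\rho_s$ is regular. A $D$-relation is a difference of two fibers of a family over $\bP^1\setminus\{1\}$, and every morphism $\bA^1\to\bG_m$ is constant. So $\rho_s$ factors through $A^r(\Xb|D)$.

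For distinct torsion points $s_1,\dots,s_n$, the map $(\rho_{s_1},\dots,\rho_{s_n})\colon A^r(\Xb|D)\to\bG_m^n$ is surjective. This proves (1).

\subsection{An additive invariant missed by the relative Jacobian}

Let $C$ be an elliptic curve with a nonzero holomorphic form $\eta$. Let $z_1,z_2$ be affine coordinates on $\bP^2$. Take $Y=C\times\bP^2$ and $r=2$, and let $T$ be defined by the ideal $(z_1^3,z_1z_2,z_2^3)$.

Let $S\to\bP^2$ be the toric modification obtained by inserting the rays $(2,1),(1,1),(1,2)$, and put $\Xb=C\times S$. In the chart of $S$ given by $z_1=uv$, $z_2=uv^2$, the ideal is generated by $z_1z_2$. Set
\[
\xi=d\Big[\frac1{z_1z_2}\Big]\in H^2_{\{0\}}(\bP^2,\Omega^1),\qquad\omega=\eta\wedge\xi.
\]
The class $\omega$ is closed, is killed by $(z_1,z_2)^2$, and restricts to zero on the fibers of $Y\to C$. So $\omega\in\cR^0(T)$.

The form $\beta=z_1dz_2=z_1z_2\,d\log z_2$ is a local section of $\pi_*\Omega^1_{\Xb}(\log D)(-D)$. We have
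\[
\beta\wedge\omega=\pm\,\eta\wedge\Big[\frac{dz_1\wedge dz_2}{z_1z_2}\Big]\neq0.
\]
By Lemma \ref{lem.poles}, $\omega\notin\partial\varOmega_D$. So $\omega$ does not annihilate $\fu'_D$.

We show that it annihilates $\fu_D$. Let $(W,f)$ be a $D$-relation, let $V\to\Xb$ resolve the strict transform of $W$, and put $h=\log f$, with the branch vanishing on $D$. If $V\to\bP^2$ is not dominant, then $\Res_V(h\omega)=0$ by \eqref{eq.integral}. Otherwise this map is generically finite and
\[
\Res_V(h\omega)=\Res_0(\vartheta\wedge\xi),\qquad\vartheta=\Tr_{V/\bP^2}(h\eta).
\]
Here $\vartheta$ is a holomorphic $1$-form near $0$. Only its component of torus weight $(1,1)$ contributes to the residue. This component has the form
\[
z_1z_2\,(a\,d\log z_1+b\,d\log z_2),\qquad a,b\in\C.
\]
Over the chart $(u,v)$, the form $h\eta/(z_1z_2)$ is holomorphic. The trace along the proper map $V\to S$ preserves holomorphic forms. So $\vartheta/(z_1z_2)$ is holomorphic at $u=v=0$, and the same is true of its torus invariant part $a\,d\log z_1+b\,d\log z_2$. Hence $a=b=0$. We conclude that $\fu_D\ne\fu'_D$, which proves (2).

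\subsection{A torsion class in the kernel}

This example combines the varieties used by Atiyah and Hirzebruch \cite{AH} with the idea, taken from Walker's lift of the Abel--Jacobi map \cite{Wa}, of allowing only chains with small algebraic support.

By \cite[Proposition 6.6]{AH} there is a smooth projective $Y$ such that the ring $\mathbb F_2[x_1,x_2,x_3]=H^*(B(\Z/2)^3,\Z/2)$ maps injectively to $H^*(Y,\Z/2)$ in degrees at most $14$. We take $c=7$, so $r=d-6$. The $x_i$ lift to $H^1_\cM(Y,\Z/2(1))$. The motivic Milnor operations $Q_i$ have bidegree $(2^{i+1}-1,2^i-1)$ and realize to the topological ones \cite{Vo1}, \cite[\S3.4]{Vo2}. Put
\[
\beta=Q_1Q_2(x_1x_2x_3)\in H^{13}_\cM(Y,\Z/2(7)).
\]
Its integral Bockstein lies in $\CH^7(Y)$. It is homologically nontrivial, since its class modulo $2$ is
\[
Q_0Q_1Q_2(x_1x_2x_3)=\det\big(x_i^{2^j}\big)_{1\le i,j\le3}\ne0.
\]
Let $T$ be the reduced support of a cycle representing it. Then $\beta|_X$ lifts to $H^{13}_\cM(X,\Z(7))$. The realization of a lift is an integral class $\alpha$ lying in $F^7H^{13}(X,\C)=\varOmega(Y,T)$. Since $\alpha$ extends to $Y$ modulo $2$, its topological boundary is $2\tau$ for some $\tau\in\Lambda$. Up to sign, the class of $\tau$ is the Bockstein of $\beta$. So $\tau\notin\Lh$.

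We claim that $\beta$ vanishes on every $13$-cycle supported on an algebraic subset of dimension $7$. The Poincar\'e dual $\gamma\in H^{2r-1}(Y,\Z/2)$ of such a cycle has coniveau $r-1$. By \cite{BO} and the Beilinson--Lichtenbaum theorem it comes from $H^{2r-1}_\cM(Y,\Z/2(r))$. Hence $Q_2Q_1\gamma$ comes from $H^{2r+9}_\cM(Y,\Z/2(r+4))=0$. The topological $Q_i$ are derivations, and they vanish into the top cohomology of a compact complex manifold. Therefore $\beta\cup\gamma=x_1x_2x_3\cup Q_2Q_1\gamma=0$, as claimed.

Every $Z\in Z^r_\alg(Y)_T$ bounds a chain in $X$ supported on an algebraic subset of dimension $7$, obtained from families over curves. By the claim, the formula
\[
\rho(Z)=\exp\Big(\pi i\int\alpha\Big)\in\C^\times,
\]
with the integral taken over such a chain, defines a homomorphism. Its square is the composite of $\rho_{Y,T}$ with a character of $J^r_a(Y,T)$, which is algebraic by \ref{algebraic}(a). On a family over a curve, $\rho$ is thus a continuous square root of a unit, and so it is a regular function. By \ref{algebraic}(b), $\rho$ is regular.

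Formula \eqref{eq.AJres} shows that $\rho(\dv f)$ is the value of the character $\pm\tau$ of $L_T$ on $\sigma(W,f)$. So $\rho$ factors through $A^r(Y,T)$, and $\tau\in\Lambda_\rho\setminus\Lh$. This proves (3). \qed

\end{document}
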